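# A short proof of the classification of parabolic-retractable Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cisneros de la Cruz, Cumplido, Foniqi and Paris classified the Artin groups that retract onto all their parabolic subgroups. Their proof rests on a classification of homomorphisms between dihedral Artin groups, obtained from centralizer computations and Bass–Serre theory. We replace that part of the argument by one identity for affine maps of the complex line. This gives a short, elementary proof of all three of their main theorems. The same identity shows that if an Artin group retracts onto a standard parabolic subgroup of rank two, then it does so by a map sending each generator to a generator or to the identity.

## 1. Introduction

Let $S$ be a finite set and let $M=(m_{st})$ be a Coxeter matrix over $S$. Thus $m_{ss}=1$, and $m_{st}=m_{ts}\in\{2,3,\dots,\infty\}$ for $s\ne t$. We call the entries of $M$ *labels*. Write $\Pi(s,t,n)$ for the alternating product $sts\cdots$ with $n$ factors. The Artin group of $M$ is

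$$A_S=\langle\, S\mid \Pi(s,t,m_{st})=\Pi(t,s,m_{st})\ \text{ for } s\neq t,\ m_{st}\neq\infty\,\rangle .$$

For $X\subseteq S$, the *standard parabolic subgroup* $A_X$ is the subgroup generated by $X$. As in [4], we identify it with the Artin group of the submatrix $(m_{st})_{s,t\in X}$, by van der Lek's theorem [7]. This standard identification is the only external fact we use.

A *retraction* onto a subgroup is a homomorphism to that subgroup which restricts to the identity on it. A retraction $A_S\to A_X$ is *ordinary* if it maps $S$ into $X\cup\{1\}$. The group $A_S$ is *parabolic-retractable* if it retracts onto $A_X$ for every $X\subseteq S$. By conjugation, it then retracts onto every conjugate of every $A_X$.

Following [4], we call $M$ *parabolic-retract-compatible* if $S$ can be partitioned into blocks with the following two properties.

* **(C1)** All labels within a block are odd. For any three distinct elements of a block, two of the three labels between them are equal, and the third divides their common value.
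* **(C2)** For any two distinct blocks $T,T'$, the labels $m_{st}$ with $s\in T$ and $t\in T'$ all have the same value, which is even or $\infty$.

By convention, $\infty$ is neither odd nor even, every label divides $\infty$, and $\infty$ divides only itself.

**Theorem.** *The following are equivalent.*

1. *$A_S$ is parabolic-retractable.*
2. *For all distinct $a,b,c\in S$, the group $A_{\{a,b,c\}}$ retracts onto $A_{\{b,c\}}$.*
3. *For all distinct $a,b,c\in S$ with $m_{ab}$ odd, the label $m_{bc}$ divides $m_{ab}$ or $m_{ac}$.*
4. *$M$ is parabolic-retract-compatible.*
5. *For every $X\subseteq S$ there is an ordinary retraction $A_S\to A_X$.*

### Previous work

If all labels $m_{st}$ with $s\neq t$ are even or $\infty$, it is well known that killing the generators outside $X$ gives a retraction onto $A_X$. Cisneros de la Cruz, Cumplido and Foniqi [3] classified the parabolic-retractable Artin groups of FC type.

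The general classification is due to Cisneros de la Cruz, Cumplido, Foniqi and Paris [4]. Their Theorems 1.1, 1.2 and 1.3 are, respectively, (1)⇔(2), (1)⇔(4) and (1)⇒(5). To our knowledge, theirs is the only previous proof.

The main difficulty is to constrain $M$ using a retraction that may send a generator to an arbitrary element of $A_X$. In [4] this is done by classifying the homomorphisms between two-generator (dihedral) Artin groups that send a standard generator to a standard generator [4, Theorem 2.1]. That result has seven parts, four of which are needed for the theorem above. The proof of these parts uses:

* the description of the centre of a dihedral Artin group [1];
* a computation of centralizers, deduced from a theorem of Paris [5];
* the decomposition of the central quotient as a free product;
* elliptic elements and axes in the associated Bass–Serre tree.

Odd labels, even labels, the label $2$ and the label $\infty$ require separate arguments there.

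### What is new

Our contribution is to isolate the single condition (3) and to prove (2)⇒(3) in a few lines. We let $b$ and $c$ act on $\mathbb C$ by distinct affine maps with the same, suitably chosen, slope. A retraction makes $a$ act by an affine map of that slope too. This map cannot equal both of the others, and summing a geometric series then gives (3).

The argument uses none of the four tools listed above and treats all values of $m_{bc}$ at once. It makes the classification of homomorphisms in [4, Section 2] unnecessary, and we neither use nor reprove that classification. The remaining implications are elementary, and we prove them in full. They condense the combinatorial arguments of [4, Section 3], and the retractions in (4)⇒(5) are the ones constructed there. Section 4 gives a further consequence of the method that is not in [4].

The affine representations themselves are classical. Burde [2] and de Rham [6] related representations of knot groups by affine maps of $\mathbb C$ to the zeros of the Alexander polynomial. The geometric sum below is the Alexander polynomial of the $(2,n)$ torus link, evaluated at $-\zeta$. We need no result from knot theory.

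## 2. Braid relations between affine maps

For a positive integer $n$, say that two elements $g,h$ of a group *satisfy $R_n$* if $\Pi(g,h,n)=\Pi(h,g,n)$. By convention, any two elements satisfy $R_\infty$. We use three immediate facts.

* **(F1)** If $g,h$ satisfy $R_n$ with $n$ odd, then they are conjugate. Indeed, for $n=2k+1$ the relation reads $(gh)^kg=h(gh)^k$.
* **(F2)** If $m\mid n$, then $R_m$ implies $R_n$. Indeed, for finite $n$, cut both sides of $R_n$ into pieces of length $m$. Corresponding pieces are the two sides of $R_m$, in some order.
* **(F3)** If $n$ is even or $\infty$, then $1$ and $h$ satisfy $R_n$ for every $h$.

Let $\operatorname{Aff}(\mathbb C)$ be the group of maps $z\mapsto\lambda z+u$, with $\lambda\in\mathbb C^\times$ and $u\in\mathbb C$, under composition. The *slope* $\lambda$ defines a homomorphism to the abelian group $\mathbb C^\times$, so conjugate maps have the same slope.

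**Lemma.** *Let $m\in\{2,3,\dots,\infty\}$. Put $\zeta=e^{2\pi i/m}$, with $\zeta=1$ if $m=\infty$. Two distinct affine maps of slope $-\zeta$ satisfy $R_n$ if and only if $m\mid n$.*

*Proof.* For $n=\infty$ both statements hold, so let $n$ be finite. Write the maps as $f(z)=u-\zeta z$ and $g(z)=v-\zeta z$, with $u\neq v$, and put

$$D_n(z)=\Pi(f,g,n)(z)-\Pi(g,f,n)(z).$$

Then $D_1=u-v$. Since $\Pi(f,g,n+1)=f\circ\Pi(g,f,n)$ and $\Pi(g,f,n+1)=g\circ\Pi(f,g,n)$, we have $D_{n+1}=u-v+\zeta D_n$. Hence

$$D_n=(u-v)(1+\zeta+\dots+\zeta^{n-1}).$$

If $m$ is finite, the sum equals $(1-\zeta^n)/(1-\zeta)$, which vanishes exactly when $m\mid n$. If $m=\infty$, the sum equals $n$ and never vanishes. ∎

## 3. Proof of the theorem

**(1)⇒(2).** Restrict a retraction $A_S\to A_{\{b,c\}}$ to $A_{\{a,b,c\}}$.

**(2)⇒(3).** Let $a,b,c$ be distinct with $m_{ab}$ odd, and let $\varphi\colon A_{\{a,b,c\}}\to A_{\{b,c\}}$ be a retraction. Take $\zeta$ as in the Lemma for $m=m_{bc}$, and choose distinct affine maps $f,g$ of slope $-\zeta$. By the Lemma they satisfy $R_{m_{bc}}$, so there is a homomorphism

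$$\rho\colon A_{\{b,c\}}\to\operatorname{Aff}(\mathbb C),\qquad \rho(b)=f,\quad\rho(c)=g.$$

Put $h=\rho(\varphi(a))$. Applying $\rho\circ\varphi$ to the defining relations shows that $h,f$ satisfy $R_{m_{ab}}$ and that $h,g$ satisfy $R_{m_{ac}}$. By (F1), $h$ is conjugate to $f$, so $h$ also has slope $-\zeta$.

If $h\neq f$, the Lemma gives $m_{bc}\mid m_{ab}$. If $h=f$, then $h\neq g$, and the Lemma gives $m_{bc}\mid m_{ac}$.

**(3)⇒(4).** Write $s\sim t$ if $m_{st}$ is odd. This relation is reflexive and symmetric. If $a,b,c$ are distinct and $b\sim a\sim c$, then $m_{bc}$ divides an odd number by (3), so $b\sim c$. Thus $\sim$ is an equivalence relation, and we take its classes as the blocks. Labels within a block are odd, and labels between different blocks are even or $\infty$.

Let $p\le q\le r$ be the labels between three distinct elements of one block. By (3), each of them divides one of the other two. For $r$ this forces $r=q$, and for $p$ it then gives $p\mid q$. This proves (C1).

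Now let $a\neq b$ lie in one block, and let $c$ lie outside it. The label $m_{bc}$ is not odd, so it does not divide $m_{ab}$. By (3), it divides $m_{ac}$. Exchanging $a$ and $b$ gives $m_{ac}\mid m_{bc}$, so $m_{ac}=m_{bc}$. Thus a label between two blocks does not change when one of its endpoints moves within its block. This proves (C2).

**(4)⇒(5).** Condition (4) passes to the submatrix on any subset of $S$, and a composite of ordinary retractions is an ordinary retraction. By removing one generator at a time, it therefore suffices to treat $X=S\setminus\{a\}$. Let $T$ be the block containing $a$.

If $T=\{a\}$, send $a$ to $1$ and fix the other generators. This respects the defining relations by (C2) and (F3).

Otherwise, choose $b\in T\setminus\{a\}$ with $m_{ab}$ minimal. Send $a$ to $b$ and fix the other generators. By (F2), this respects the defining relations provided that

$$m_{bc}\mid m_{ac}\qquad\text{for every } c\in S\setminus\{a\}.$$

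For $c=b$ this holds because $m_{bb}=1$. For $c\notin T$ the two labels are equal by (C2). Finally, let $c\in T\setminus\{a,b\}$. By (C1), the largest of $m_{ab},m_{ac},m_{bc}$ is a multiple of all three and occurs at least twice. It therefore equals $\max(m_{ab},m_{ac})$, which is $m_{ac}$ by the choice of $b$. Hence $m_{bc}\mid m_{ac}$.

**(5)⇒(1)** is immediate. ∎

## 4. A further consequence

This section is not needed for the theorem. The implication (1)⇒(5) assumes that retractions exist onto all standard parabolic subgroups. For a subgroup of rank two, a single retraction is enough.

**Proposition.** *Let $A_S$ be any Artin group, and let $b,c\in S$ be distinct. If $A_S$ retracts onto $A_{\{b,c\}}$, then there is an ordinary retraction $A_S\to A_{\{b,c\}}$.*

*Proof.* Let $\varphi\colon A_S\to A_{\{b,c\}}$ be a retraction. Take $\zeta,f,g,\rho$ as in the proof of (2)⇒(3), and put $\theta=\rho\circ\varphi$. For $s\in S$, define

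$$\psi(s)=\begin{cases} b&\text{if }\theta(s)=f,\\ c&\text{if }\theta(s)\neq f\text{ and }\theta(s)\text{ has slope }-\zeta,\\ 1&\text{if }\theta(s)\text{ does not have slope }-\zeta.\end{cases}$$

Then $\psi(b)=b$ and $\psi(c)=c$. It remains to check that $\psi(s),\psi(t)$ satisfy $R_{m_{st}}$ for all distinct $s,t\in S$. This is clear if $\psi(s)=\psi(t)$.

If $\{\psi(s),\psi(t)\}=\{b,c\}$, then $\theta(s),\theta(t)$ are distinct maps of slope $-\zeta$ satisfying $R_{m_{st}}$. The Lemma gives $m_{bc}\mid m_{st}$, and (F2) applies.

If exactly one of $\psi(s),\psi(t)$ is $1$, then $\theta(s),\theta(t)$ have different slopes. By (F1), $m_{st}$ is not odd, and (F3) applies. ∎

**Remark.** The finite dihedral quotient of $A_{\{b,c\}}$ cannot replace $\rho$ in these arguments. Take $(m_{ab},m_{ac},m_{bc})=(3,5,15)$. Since $15$ divides neither $3$ nor $5$, the proof of (2)⇒(3) shows that $A_{\{a,b,c\}}$ does not retract onto $A_{\{b,c\}}$. However, consider the reflection $x=b(bc)^{10}$ in the dihedral group $\langle b,c\mid b^2=c^2=(bc)^{15}=1\rangle$. The products $bx=(bc)^{10}$ and $cx=(bc)^9$ have orders $3$ and $5$. So $a\mapsto x$ does define a retraction of the corresponding Coxeter groups.
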